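\documentclass[12pt]{article}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\ob}{\mathcal{O}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Spec}{\mathrm{Spec}}
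\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\BB}{\mathbf{B}}

\begin{document}
\title{On Small Points of Degenerate Line Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}
In \cite{Yu2}, Yuan used Okounkov bodies to prove log-concavity and Fujita approximation for arithmetic volumes. These volumes govern the algebraic points of small height. This is the content of Zhang's theorem on successive minima \cite{Zh1, Zh2}, of Yuan's equidistribution theorem \cite{Yu1}, and of Balla\"y's formula for the essential minimum \cite{Ba}. All three need the generic fibre of the line bundle to be big. If it is only nef, as is usual for canonical heights in families, its volume can vanish and they say nothing. We treat this degenerate case, and show that the small points then have a geometric structure. In brief, we

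\begin{itemize}
\item prove that degeneracy passes from a variety to the subvarieties carrying its exceptionally small points, so that a single isolated small point forces the line bundle to be big;
\item extend Zhang's inequalities to every numerical dimension $\nu$, and show that only the first $\nu+1$ successive minima can be distinct;
\item prove that a nef adelic line bundle of numerical dimension one on a projective variety is semiample, unless the Bogomolov property fails on every curve of positive degree.
\end{itemize}

\subsection*{Degenerate line bundles}
Let $U$ be a quasi-projective variety over $\Qb$. Let $\Lb$ be an adelic line bundle on $U$ which is strongly nef in the sense of Yuan--Zhang \cite{YZ}, that is, a limit of nef hermitian $\QQ$-line bundles on projective arithmetic models. Any nef hermitian line bundle on a projective arithmetic variety is an example. The height $h_{\Lb}$ is non-negative on $U(\Qb)$. We write $L$ for the geometric part of $\Lb$; if $U$ is projective, this is the underlying line bundle.

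Fix an ample hermitian line bundle $\Ab$ on a projective model of $U$. For a closed subvariety $Y\subset U$ of dimension $d$, define the \emph{numerical dimension} and the \emph{defect} by
$$\nu(Y)=\max\{j:\ L^j\cdot A^{d-j}\cdot Y>0\},\qquad \delta(Y)=d-\nu(Y).$$
Thus $\delta(Y)=0$ exactly when $L|_Y$ is big. Otherwise $Y$ is called \emph{degenerate}.

Let $e(Y)$ be the infimum of the numbers $c$ such that, for some $B$, the set
$$\{y\in Y(\Qb):\ h_{\Lb}(y)\leq c,\ h_{\Ab}(y)\leq B\}$$
is Zariski dense in $Y$. This is the essential minimum computed on sets of bounded height. For a point it is just the height. None of $\nu,\delta,e$ depends on $\Ab$.

Zhang \cite{Zh3} recently extended the arithmetic Hodge index theorem to the inequality $\Lb^{n+1}\leq 0$, for relatively nef metrics on a nef line bundle with $L^n=0$ on a projective variety of dimension $n$. Nef degenerate line bundles are cases of equality.

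\subsection*{Exceptional subvarieties}
We call a closed subvariety $Z\subset U$ \emph{exceptional} if $e(Y)>e(Z)$ for every closed subvariety $Y\supsetneq Z$. Every point $x$ lies on an exceptional subvariety $Z$ with $e(Z)\leq h_{\Lb}(x)$: among the subvarieties through $x$ satisfying this inequality, take one of largest dimension.

\begin{thma}
Every exceptional subvariety $Z\subset U$ satisfies
$$\delta(Z)\geq \delta(U).$$
Equivalently, $\nu(Z)\leq \nu(U)-\mathrm{codim}\, Z$. In particular $\dim Z\geq\delta(U)$.
\end{thma}

When the curvature of $\Lb$ is a smooth form of constant rank, $\delta(U)$ is the dimension of the leaves of its kernel. These leaves are usually transcendental. The theorem says, in numerical form, that a leaf through a point of height less than $e(U)$ stays in a proper algebraic subvariety. It needs no regularity of the curvature.

Geometric bigness is a standard hypothesis in proofs of height gaps. Theorem A gives an implication in the other direction.

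\begin{cor}\label{bigness}
Suppose that, for some $c$, the Zariski closure of $\{x\in U(\Qb): h_{\Lb}(x)<c\}$ has an isolated point. Then $L$ is big.
\end{cor}

\begin{cor}\label{dynamics}
Let $U$ be a closed subvariety of the total space of a polarized dynamical system over a quasi-projective variety $S/\Qb$, and let $\Lb$ be the invariant adelic line bundle. Then every preperiodic point in $U(\Qb)$ lies on a closed subvariety $Z\subset U$ with $e(Z)=0$ and $\delta(Z)\geq \delta(U)$.
\end{cor}

For abelian schemes, Gao \cite{Ga} classified the degenerate subvarieties by means of the mixed Ax--Schanuel theorem. Our proof uses no functional transcendence. It starts from the fact that small sections vanish to high order along a subvariety of negative height, as in Moriwaki's asymptotic multiplicities \cite{Mo}. We make this uniform as the line bundle approaches the boundary of the big cone, and compare two volumes that both tend to zero. The comparison is close in spirit to Demailly's mass estimates \cite{De} and to Nakayama's treatment of numerical dimension \cite{Na}.

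\subsection*{Successive minima}
Assume that $U=X$ is projective of dimension $n$, and write $\nu=\nu(X)$. Zhang's minima of an adelic line bundle $\Mb$ are
$$e_i(\Mb)=\sup_{\mathrm{codim}\, W\geq i}\ \inf_{x\notin W}h_{\Mb}(x),\qquad 1\leq i\leq n+1,$$
where $W$ runs through closed subsets. Put
$$\zeta_i=\lim_{t\to 0^+}e_i(\Lb+t\Ab),\qquad
\mu=\frac{\Lb^{\nu+1}\cdot \Ab^{n-\nu}}{(\nu+1)\,L^\nu\cdot A^{n-\nu}}.$$
Then $\zeta_1=e(X)$. If $L$ is ample, the $\zeta_i$ are the usual minima and $\mu$ is the normalized height of $X$.

\begin{thmb}
We have
$$\zeta_{\nu+1}=\cdots=\zeta_{n+1}=\inf_{x\in X(\Qb)} h_{\Lb}(x),\qquad
\zeta_1\geq \mu\geq \frac{\zeta_1+\cdots+\zeta_{\nu+1}}{\nu+1}.$$
\end{thmb}

The inequalities follow from Zhang's by slicing. The equalities are the main point. They imply that the infimum of the height does not change when a closed subset of codimension greater than $\nu$ is removed.

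\subsection*{Semiampleness}
A nef line bundle of numerical dimension one need not be semiample. This can fail over $\CC$ for an effective line bundle with a smooth semipositive metric \cite{Br}, and it can fail over a finite field \cite{To}. A nef adelic metric is much more restrictive.

\begin{thmc}
Let $X$ be a normal projective variety over $\Qb$, and let $\Lb$ be a strongly nef adelic line bundle with $\nu(X)=1$. Then exactly one of the following holds:
\begin{itemize}
\item[(a)] $L$ is semiample;
\item[(b)] $H^0(X,mL)=0$ for all $m>0$, and on every curve $C\subset X$ with $L\cdot C>0$ the essential minimum of $h_{\Lb}$ equals its infimum on $X(\Qb)$.
\end{itemize}
\end{thmc}

So a height gap on one curve produces a fibration of $X$. The proof uses Kronecker's theorem and its analogue on abelian varieties. Its last step is of the kind studied by Ueda \cite{Ue} and Koike \cite{Ko} for smooth divisors, and we carry it out with the injectivity theorem of Gongyo--Matsumura \cite{GM}.

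Theorem C stops short of a full abundance theorem: we do not know whether (b) ever occurs. The same behaviour of heights does occur on quasi-projective elliptic surfaces, by DeMarco--Mavraki \cite{DM}. The dichotomy is false in numerical dimension three, as explained at the end of the paper.

\subsection*{Notations}
Varieties are integral. All data descend to a number field, which we enlarge freely, and heights and arithmetic intersection numbers are divided by its degree. Line bundles are written additively, and $\equiv$ is numerical equivalence. For $b\in\RR$, the bundle $\Mb-b$ is obtained by multiplying the archimedean norms by $e^b$, which lowers all heights by $b$. A \emph{small section} is a nonzero section of supremum norm at most $1$ at every place. We write $\ess(\Mb|_Y)$ for the usual essential minimum on $Y$. The letter $t$ denotes a rational number.

\section{Exceptional subvarieties}
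This section proves Theorem A. Section \ref{basics} collects the results we quote. Section \ref{reduction} reduces the theorem to Proposition \ref{descent}, which is proved in the last two subsections.

\subsection{Basics on minima and base loci}\label{basics}

\begin{thm}[Zhang \cite{Zh1}, {\cite[Theorem 1.10]{Zh2}}]\label{zhang}
Let $\Mb$ be a semipositive adelic line bundle on a projective variety of dimension $d$, with $M$ ample. Then
$$e_1(\Mb)\geq \frac{\Mb^{d+1}}{(d+1)M^d}\geq \frac{e_1(\Mb)+\cdots+e_{d+1}(\Mb)}{d+1}.$$
\end{thm}

\begin{thm}[Balla\"y \cite{Ba}]\label{ballay}
Let $\Mb$ be a semipositive adelic $\QQ$-line bundle on a normal projective variety, with $M$ big. If $b<\ess(\Mb)$, then a positive multiple of $\Mb-b$ has a small section.
\end{thm}

We write $\BB(P)$ for the stable base locus of a $\QQ$-divisor $P$.

\begin{thm}[{\cite[Proposition 2.8]{ELMNP}}]\label{elmnp}
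Let $P$ be a big $\QQ$-divisor on a smooth projective variety in characteristic zero. Let $W$ be a subvariety contained in $\BB(P+G)$ for some ample $\QQ$-divisor $G$. Then there is $\epsilon>0$ such that every effective $\QQ$-divisor $D\sim_\QQ P$ has multiplicity at least $\epsilon$ along $W$.
\end{thm}

\begin{thm}[Izumi, Rees \cite{Re}]\label{izumi}
Let $(O,\mathfrak m)$ be a local ring of a normal variety, and let $w$ be a divisorial valuation centred at $\mathfrak m$. There is $C_w>0$ such that $w(f)\geq C_w u$ implies $f\in\mathfrak m^u$, for all $f\in O$ and all integers $u\geq 0$.
\end{thm}

We will often use that an intersection number of nef divisors does not decrease when one factor is replaced by a nef divisor exceeding it by a pseudo-effective one. By passing to the limit, this also holds for strongly nef adelic divisors.

\begin{lem}\label{invariance}
Let $Y\subset U$ be a closed subvariety of dimension $d$.
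\begin{itemize}
\item[(1)] We have $(L+tA)^d\cdot Y\asymp t^{\delta(Y)}$ as $t\to0^+$, and $e(Y)=\inf_{t>0}\ess((\Lb+t\Ab)|_Y)$.
\item[(2)] The numbers $\delta(Y)$ and $e(Y)$ do not depend on $\Ab$. They are unchanged under pull-back by a dominant generically finite morphism $Y'\to Y$.
\end{itemize}
\end{lem}

\begin{proof}
The first claim of (1) is the binomial expansion. If $h_{\Lb}\leq c$ and $h_{\Ab}\leq B$ on a dense set, then $\ess((\Lb+t\Ab)|_Y)\leq c+tB$. Conversely, $h_{\Lb}+th_{\Ab}\leq c$ implies $h_{\Lb}\leq c$ and $h_{\Ab}\leq c/t$. This proves (1).

For (2), let $A,A'$ be nef and big on a common compactification of $Y'$. Then $CA-A'$ and $CA'-A$ are effective for a suitable large $C$. Hence $(L+tA)^d\asymp(L+tA')^d$, and on a dense open set each of the two heights is bounded by an affine function of the other. The projection formula gives the rest.
\end{proof}

\subsection{Descent of the defect}\label{reduction}
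The rest of this section is devoted to the following statement.

\begin{pro}\label{descent}
Let $Z\subsetneq Y$ be closed subvarieties of $U$ with $e(Z)<e(Y)$. Then there is a closed subvariety $Z'$ such that
$$Z\subset Z'\subsetneq Y,\qquad \delta(Z')\geq\delta(Y).$$
\end{pro}

Let us first deduce Theorem A and its corollaries.

\begin{proof}[\textbf{Proof of Theorem A}]
Among the closed subvarieties $Y\supset Z$ with $\delta(Y)\geq\delta(U)$, choose a minimal one. If $Y\neq Z$, then $e(Y)>e(Z)$ because $Z$ is exceptional. Proposition \ref{descent} then contradicts the minimality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bigness}]
An isolated point $x$ of the closure has $h_{\Lb}(x)<c$. A subvariety $Y\ni x$ of positive dimension is not contained in the closure, so $e(Y)\geq c$. Hence $x$ is exceptional, and $\delta(U)\leq\delta(x)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dynamics}]
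Let $x$ be preperiodic. By Lemma \ref{invariance} we may replace $S$ by an affine neighbourhood of the image of $x$. Then $\Lb$ is strongly nef by \cite[Theorem 6.1.1]{YZ}. Apply Theorem A to an exceptional subvariety $Z\ni x$ with $e(Z)\leq h_{\Lb}(x)=0$.
\end{proof}

In the proof of Theorem A, the subvariety $Z$ can lie in the singular locus of $Y$ even if $U$ is smooth. This is why we will need Theorem \ref{izumi}.

\subsection{Some preliminary results}
In this subsection $V$ is a smooth projective variety. A hermitian $\QQ$-line bundle on $V$ means one on a projective arithmetic model of $V$, with a continuous metric.

\begin{lem}\label{division}
Let $\Nb_1,\dots,\Nb_r$ be hermitian $\QQ$-line bundles on $V$. Let $E_1,\dots,E_l$ be the components of a simple normal crossings divisor, with canonical sections $\sigma_j$ and Weil heights $h_{E_j}$. For every $\theta>0$ there is $C>0$ with the following property. Let $s$ be a small section of $\sum k_i\Nb_i$ with $k_i\geq0$, and put
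$$a_j=\ord_{E_j}(s),\qquad s'=s\big/\textstyle\prod_j\sigma_j^{a_j}.$$
Then every $y\in V(\Qb)$ with $s'(y)\neq0$ satisfies
$$\sum_j a_jh_{E_j}(y)\leq \sum_i k_ih_{\Nb_i}(y)+\theta\sum_i k_i+C\sum_j a_j.$$
\end{lem}

\begin{proof}
Choose a normal projective model carrying the $\Nb_i$ and hermitian extensions of the $\ob(E_j)$. After changing $C$, we may assume that these extensions define the $h_{E_j}$. The $\sigma_j$ have nonzero order along only finitely many vertical prime divisors. So there is a fixed positive integer $N$ such that $N^{\sum a_j}s'$ is integral.

At each archimedean place, cover $V(\CC)$ by finitely many closed polydiscs in which each $E_j$ is empty or a coordinate hyperplane. Take them so small that each $N_i$ has a frame whose logarithmic norm varies by at most $\theta$. On the distinguished boundary of each polydisc, the $\|\sigma_j\|$ are bounded below. The maximum principle gives
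$$\log\|s'\|_{\sup}\leq \theta\sum k_i+C'\sum a_j,$$
with $C'$ independent of $s$. Now compute the height of $y$ with the section $s'$.
\end{proof}

\begin{lem}\label{multiplicity}
Let $E\subset V$ be a smooth prime divisor, and let $\Nb,\Nb'$ be hermitian $\QQ$-line bundles. Assume that $E$ contains a Zariski dense set of bounded height on which $h_{\Nb}\leq-\gamma<0$. Then there are rational numbers $\epsilon,t_0>0$ such that, for $0\leq t\leq t_0$, every small section $s$ of $k(\Nb+t\Nb')$ satisfies $\ord_E(s)\geq\epsilon k$.
\end{lem}

\begin{proof}
Let $B$ bound $|h_E|$ and $|h_{\Nb'}|$ on the dense set, and put $a=\ord_E(s)$. The section $s'$ of Lemma \ref{division} is nonzero on $E$, hence at some point of this set. With $\theta=\gamma/4$ and $t\leq1$, that lemma gives
$$(B+C)a\geq k(\gamma/2-tB).$$
The right-hand side is at least $k\gamma/4$ for small $t$.
\end{proof}

\subsection{Comparison of the volumes}
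We now prove Proposition \ref{descent}. Put $d=\dim Y$.

By Lemma \ref{invariance} we may replace $Y$ by an open subset meeting $Z$. We may then replace it by its normalization, and $Z$ by a subvariety lying over it. So we assume that $Y$ is normal and affine, and that the line bundle is trivial on an affine arithmetic model of $Y$. Embed this model in affine space. From now on $\Ab$ denotes the hyperplane at infinity with the Green function $1+\frac12\log(1+\sum|z_i|^2)$. It is nef, and it is a boundary divisor in the sense of \cite{YZ}.

Since $\Lb$ is strongly nef, for every $t>0$ there is a nef arithmetic $\QQ$-divisor $\Lb_t$, supported on the boundary of some normal projective model, with $-t\Ab\leq\Lb-\Lb_t\leq t\Ab$. Put $\Mb_t=\Lb_t+2t\Ab$. Then $\Mb_t$ is nef, $M_t$ is big, and
\begin{equation}\label{sandwich}
\Lb+t\Ab\leq\Mb_t\leq\Lb+3t\Ab .
\end{equation}
In particular $\Mb_{t'}\leq\Mb_t$ for $t'\leq t/3$. All these differences are effective and supported on the boundary. By Lemma \ref{invariance}, every closed subvariety $Z'\subset Y$ therefore satisfies
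\begin{equation}\label{order}
M_t^{\dim Z'}\cdot Z'\asymp t^{\delta(Z')}.
\end{equation}

Choose a projective resolution $\pi:\Yt\to Y$ containing a smooth prime divisor $E$ with $\pi(E)=Z$. Fix a smooth projective compactification $\Yt_0$ of $\Yt$, and an ample divisor $H$ on it. Whenever finitely many $M_t$ are involved, we work on a smooth projective compactification of $\Yt$ which dominates $\Yt_0$ and the varieties carrying these $M_t$. We arrange that the closure of $E$ is smooth, and denote it again by $E$. The spaces of sections below do not depend on this choice.

\medskip
\noindent\emph{Step 1: sections vanishing along $E$.}
Choose $b$ with $e(Z)<b<e(Y)$. By (\ref{sandwich}) there are $\eta,\gamma>0$ and a dense set of points $z\in Z$ of bounded height with $h_{\Mb_\eta}(z)\leq b-\gamma$. Choose a rational map $\rho:E\dashrightarrow\PP^r$ such that
$$(\pi,\rho):E\dashrightarrow Z\times\PP^r$$
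is dominant and generically finite. Consider the preimages of the pairs $(z,u)$, where $u$ is a torsion point of $\mathbb{G}_m^r$. Those lying in a suitable dense open subset of $E$ have bounded height, and they are dense.

Lemma \ref{multiplicity} now gives a rational $\epsilon>0$ such that every small section of $k(\Mb_\eta-b)$ vanishes along $E$ to order at least $\epsilon k$.

From now on $t$ runs through the numbers $3^{-i}\eta$ with $i\geq1$. We have $\ess(\Mb_t)\geq e(Y)>b$. By Theorem \ref{ballay}, some $k(\Mb_t-b)$ has a small section. Since $\Mb_t\leq\Mb_\eta$, it is also a small section of $k(\Mb_\eta-b)$. Hence $M_t-\epsilon E$ is $\QQ$-effective, with $\epsilon$ \emph{independent of $t$}. It follows that
$$P_t=M_t+tH-\epsilon E$$
is big.

\medskip
\noindent\emph{Step 2: the choice of $Z'$.}
Put
$$B_t=\BB(P_t)\cap\Yt,\qquad S_t=\pi(E\cup B_t).$$
Then $S_t$ is a proper closed subset of $Y$ containing $Z$. For $t'<t$, the difference $P_t-P_{t'}$ is the sum of a semiample divisor and an effective boundary divisor. So $B_t$ and $S_t$ increase as $t$ decreases.

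The largest dimension of a component of $S_t$ containing $Z$ is therefore constant for $t\leq t_1$, say. Let $Z'\supset Z$ be a component of $S_{t_1}$ of this dimension. Then $Z'$ is a component of $S_t$ for every $t\leq t_1$. Choose a component $W$ of $E\cup B_{t_1}$ with $\pi(W)=Z'$. Let $w$ be the multiplicity along $W$; it is a divisorial valuation with centre $Z'$ on $Y$.

Put $t_2=t_1/3$. We claim that there is $\epsilon'>0$ such that
\begin{equation}\label{persist}
w(\epsilon E+D)\geq\epsilon'\quad\text{for all $t\leq t_2$ and all effective } D\sim_\QQ P_t .
\end{equation}
This is clear if $W=E$, so assume $W\subset B_{t_1}$. Since $\Yt_0$ is smooth, there is an effective $\QQ$-divisor $F$, exceptional over $\Yt_0$, with $H-F$ ample. It is supported on the boundary. Thus $P_{t_1}-P_{t_2}$ is the sum of the ample divisor $G=(t_1-t_2)(H-F)$ and an effective boundary divisor. It follows that $W\subset\BB(P_{t_2}+G)$, and Theorem \ref{elmnp} gives (\ref{persist}) for $t=t_2$.

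For smaller $t$, add to $D$ the boundary divisor $M_{t_2}-M_t$ and a general effective $\QQ$-divisor in the class $(t_2-t)H$. This does not change $w(D)$, and reduces us to $t=t_2$.

\medskip
\noindent\emph{Step 3: localization at $Z'$.}
Put $m=\dim Z'$ and $q=d-m\geq1$, and let $\xi$ be the generic point of $Z'$. Fix $t\leq t_2$, and put $R=M_t+tH$. Choose $k$ such that the base locus of $|kP_t|$ is $\BB(P_t)$, and resolve the base ideal. On the resulting smooth projective variety $\widehat Y$ we get
$$R\sim_\QQ Q+N.$$
Here $Q$ is semiample, and $N$ is the pull-back of $\epsilon E$ plus $1/k$ times the fixed divisor. By (\ref{persist}) we have $w(N)\geq\epsilon'$.

Over $Y$, the support of $N$ maps onto $S_t$. As $Z'$ is a component of $S_t$, any component of $N$ whose image contains $\xi$ has the closure of $Z'$ as its image. Let $N_1$ be the part of $N$ formed by these components, and let $N_\xi$ be its fibre over $\xi$, as a cycle. Put
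$$I_t=\sum_{i=0}^{q-1}R^i\cdot Q^{q-1-i}\cdot N_\xi ,$$
with degrees taken over the function field of $Z'$. The divisors $R$, $Q$ and $M_t$ are nef, and $M_t$ comes from a compactification of $Y$. The projection formula gives
\begin{equation}\label{global}
R^q\cdot M_t^m\ \geq\ (R^q-Q^q)\cdot M_t^m\ \geq\ \sum_{i=0}^{q-1}N_1\cdot R^i\cdot Q^{q-1-i}\cdot M_t^m\ =\ I_t\,(M_t^m\cdot Z').
\end{equation}

\medskip
\noindent\emph{Step 4: a lower bound for $I_t$.}
Let $(O,\mathfrak m)$ be the local ring of $Y$ at $\xi$, and base change $\widehat Y$ to $\Spec(O)$. There $M_t$ is trivial, so $R=tH$, and $N=N_1$ is supported over the closed point. Choose an integer $a>0$ such that $aR\sim aQ+aN$, all three divisors are integral, and $atH$ and $aQ$ are base point free. Choose a section $\sigma$ of $atH$ which does not vanish identically on $W$.

For $j\geq1$, consider the map
$$O\longrightarrow H^0\big(jaN,\ob(jaR)\big),\qquad f\longmapsto f\sigma^j .$$
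An element $f$ of the kernel has $w(f)\geq ja\,w(N)\geq ja\epsilon'$. By Theorem \ref{izumi}, it lies in $\mathfrak m^u$ with $u=\lfloor ja\epsilon'/C_w\rfloor$. The ring $O$ has dimension $q$, so
\begin{equation}\label{lower}
\mathrm{length}\ H^0\big(jaN,\ob(jaR)\big)\geq\mathrm{length}\ O/\mathfrak m^u\geq \frac{u^q}{q!}.
\end{equation}

For an upper bound, filter $\ob_{jaN}$ by the powers of $\ob(-aN)$. After twisting by $jaR$, the graded pieces are the line bundles $(j-i)aR+iaQ$, $0\leq i<j$, on the scheme $aN$. This scheme is projective of dimension $q-1$ over an Artinian quotient of $O$, and $aR$ and $aQ$ are globally generated on it. By asymptotic Riemann--Roch, the length in (\ref{lower}) is at most
$$\frac{a^q}{(q-1)!}\sum_{i=0}^{j-1}\big((j-i)R+iQ\big)^{q-1}\cdot N_\xi+o(j^q)=\frac{(ja)^q}{q!}\,I_t+o(j^q).$$
Letting $j\to\infty$, we obtain
\begin{equation}\label{local}
I_t\geq(\epsilon'/C_w)^q .
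\end{equation}
The right-hand side does not depend on $t$.

\medskip
\noindent\emph{Step 5: conclusion.}
Choose $C_1$ with $C_1A-H$ big. Since $M_t-tA$ is nef, the divisor $(1+C_1)M_t-R$ is pseudo-effective. Together with (\ref{global}) and (\ref{local}), this gives
$$(\epsilon'/C_w)^q\,(M_t^m\cdot Z')\ \leq\ R^q\cdot M_t^m\ \leq\ (1+C_1)^q\,(M_t^d\cdot Y).$$
Let $t\to0$ and use (\ref{order}). We get $\delta(Z')\geq\delta(Y)$, which proves Proposition \ref{descent}. \qed

\section{Consequences}
Throughout this section $X$ is projective of dimension $n$, the bundle $\Lb$ is strongly nef, and $\Ab$ is an ample hermitian line bundle.

\subsection{Successive minima}

\begin{thmb}
We have
$$\zeta_{\nu+1}=\cdots=\zeta_{n+1}=\inf_{x\in X(\Qb)} h_{\Lb}(x),\qquad
\zeta_1\geq \mu\geq \frac{\zeta_1+\cdots+\zeta_{\nu+1}}{\nu+1}.$$
\end{thmb}

\begin{proof}
Put $\Mb=\Lb+t\Ab$ and $\delta=n-\nu$. Clearly $\zeta_{\nu+1}\geq\cdots\geq\zeta_{n+1}\geq\inf h_{\Lb}$. A point $x$ lies on an exceptional subvariety $Z$ with $e(Z)\leq h_{\Lb}(x)$. By Theorem A, the codimension of $Z$ is at most $\nu$. So $Z$ lies in no closed subset of codimension at least $\nu+1$, and $e_{\nu+1}(\Mb)\leq\ess(\Mb|_Z)$. Letting $t\to0$ gives $\zeta_{\nu+1}\leq e(Z)\leq h_{\Lb}(x)$. This proves the equalities.

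All mixed intersection numbers of $\Lb$ and $\Ab$ are non-negative. So Theorem \ref{zhang} gives
$$e_1(\Mb)\geq\frac{\binom{n+1}{\nu+1}\,t^\delta\,\Lb^{\nu+1}\cdot\Ab^\delta}{(n+1)\binom n\nu\, t^\delta\, L^\nu\cdot A^\delta+O(t^{\delta+1})}.$$
The right-hand side tends to $\mu$, so $\zeta_1\geq\mu$.

For the last inequality, fix $t,\theta>0$. For $1\leq i\leq\nu+1$, choose a closed subset $W_i$ of codimension at least $i$ outside which $h_{\Mb}\geq \zeta_i-\theta$. By \cite{Zh1}, for large $k$ the bundle $kA$ is very ample and has a basis of integral sections whose supremum norms have sum less than $1$. Their combinations with roots of unity as coefficients are small, and are Zariski dense in $H^0(X,kA)$.

Cut $X$ by $\delta$ general such sections. We get a cycle $Y$ of dimension $\nu$ which meets every $W_i$ properly. Since the sections are small and $\Mb$ is nef,
$$\Mb^{\nu+1}\cdot Y\leq k^\delta\,\Mb^{\nu+1}\cdot\Ab^\delta,\qquad M^\nu\cdot Y=k^\delta\,M^\nu\cdot A^\delta .$$
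Apply Theorem \ref{zhang} to each component of $Y$. This gives
$$\frac{\Mb^{\nu+1}\cdot\Ab^\delta}{(\nu+1)M^\nu\cdot A^\delta}\geq\frac{\zeta_1+\cdots+\zeta_{\nu+1}}{\nu+1}-\theta .$$
Let $t$ and $\theta$ tend to zero.
\end{proof}

\begin{cor}\label{curves}
Assume that $\nu=1$ and $e(X)=\inf h_{\Lb}$. Then $\ess(\Lb|_C)=\inf h_{\Lb}$ for every curve $C$ with $L\cdot C>0$.
\end{cor}

\begin{proof}
Put $\Lb_0=\Lb-\inf h_{\Lb}$. It is semipositive with non-negative heights. Applying Theorem \ref{zhang} to $\Lb_0+t\Ab$, we get $\Lb_0^2\cdot C'\geq0$ for every curve $C'$. Theorem B gives $\mu=\inf h_{\Lb}$, that is, $\Lb_0^2\cdot\Ab^{n-1}=0$.

The curve $C$ is a component of a proper intersection of $n-1$ members of some $|kA|$. Integral equations of these members are small sections of $k\Ab+c$ for large $c$. Hence
$$0\leq\Lb_0^2\cdot C\leq\Lb_0^2\cdot(k\Ab+c)^{n-1}=0.$$
Here the term linear in $c$ is a multiple of $L^2\cdot A^{n-2}=0$. By Theorem \ref{zhang}, both minima of $\Lb_0$ on $C$ vanish.
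\end{proof}

\subsection{Semiampleness}
The proof of Theorem C has an arithmetic part and an analytic part. The arithmetic part finds a divisor with torsion normal bundle, by means of the following lemma.

\begin{lem}\label{albanese}
Let $V$ be a smooth projective variety of dimension $d\geq1$. Let $Q$ be a numerically trivial line bundle on $V$ which is not torsion. For every $c$, there is a Zariski dense set of points of bounded height on which $h_Q>c$.
\end{lem}

\begin{proof}
We may assume that $Q\in\Pic^0(V)$, and use N\'eron's canonical height $\hat h_Q=h_Q+O(1)$. Extend it additively to zero-cycles. Its value on a cycle depends only on the degree and the Albanese image.

Let $G$ be very ample. The map sending $P\in\Pic^0(V)$ to the Albanese image of $(G+P)^d-G^d$ is a morphism of abelian varieties preserving the origins. So it is a homomorphism. Hence $\hat h_Q((G+rQ)^d)$ is an affine function of $r\in\ZZ$, with slope $d\,\hat h_Q(G^{d-1}\cdot Q)$.

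This slope is a nonzero multiple of the N\'eron--Tate height of $Q|_C$, where $C$ is a smooth curve cut out by members of $|G|$. By the Lefschetz theorem $Q|_C$ is not torsion, so the slope is not zero.

We can therefore choose $r$ such that the average of $\hat h_Q$ on the cycle $(G+rQ)^d$ is as large as we like. A multiple of $G+rQ$ defines a finite flat morphism $V\to\PP^d$, and every fibre has this same average. Over each torsion point of $\mathbb{G}_m^d$, choose a point at which $\hat h_Q$ is at least the average. These points are dense and have bounded height.
\end{proof}

The analytic part rests on the following theorem.

\begin{thm}[Gongyo--Matsumura {\cite[Theorem 1.3]{GM}}]\label{injectivity}
Let $(F,h_F)$ and $(G,h_G)$ be line bundles with semipositive singular metrics on a compact K\"ahler manifold $X$. Assume that $h_F=h_G^a\,h_\Delta$, where $a>0$ and $h_\Delta$ is the singular metric of an effective $\RR$-divisor $\Delta$. Let $s$ be a nonzero section of $G$ with bounded norm. Then for every $q$, multiplication by $s$ is an injection
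$$H^q\big(X,\ob(K_X+F)\otimes\mathcal J(h_F)\big)\longrightarrow H^q\big(X,\ob(K_X+F+G)\otimes\mathcal J(h_Fh_G)\big).$$
\end{thm}

\begin{pro}\label{moving}
Let $X$ be a smooth complex projective variety, and let $D\neq0$ be an effective divisor with simple normal crossings support. Assume that $\ob(D)$ has a continuous semipositive metric, and that $\ob(D)|_{D_\red}$ is torsion. Then $h^0(X,kD)$ is unbounded.
\end{pro}

\begin{proof}
Let $h$ be the metric, and choose $m>0$ with $\ob(mD)|_{D_\red}$ trivial. For a small rational $\theta>0$, the divisor $\Delta=D_\red-\theta D$ has coefficients in $(0,1)$. Let $k>m$. Apply Theorem \ref{injectivity} to
$$F=mD+D_\red,\quad h_F=h^{m+\theta}h_\Delta,\qquad G=(k-m)D,\quad h_G=h^{k-m}.$$
Both multiplier ideals are trivial. By Serre duality, the map
$$H^1(X,\ob(-kD-D_\red))\longrightarrow H^1(X,\ob(-mD-D_\red))$$
is surjective. Let $\mathcal Q=\ob(-mD-D_\red)/\ob(-kD-D_\red)$. Then the map
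\begin{equation}\label{zero}
H^1(X,\ob(-mD-D_\red))\longrightarrow H^1(X,\mathcal Q)
\end{equation}
is zero. Now consider the exact sequence
$$0\to\mathcal Q\to\ob(-mD)/\ob(-kD-D_\red)\to\ob(-mD)|_{D_\red}\to0 .$$
Its connecting map factors through (\ref{zero}). So a nowhere vanishing section on $D_\red$ lifts. As $k$ is arbitrary, $\ob(-mD)$ is trivial on every thickening of $D$.

Take a generator of $\ob(-mD)|_{jmD}$. Its image $f\in H^0(\ob_{jmD})$ generates the ideal of $mD$, so $1,f,\dots,f^{j-1}$ are linearly independent. Since $\ob(jmD)|_{jmD}$ is trivial, the sequence
$$0\to\ob_X\to\ob(jmD)\to\ob(jmD)|_{jmD}\to0$$
gives $h^0(X,jmD)\geq j+1-h^1(X,\ob_X)$.
\end{proof}

We can now put the two parts together.

\begin{thmc}
Let $X$ be a normal projective variety over $\Qb$, and let $\Lb$ be a strongly nef adelic line bundle with $\nu(X)=1$. Then exactly one of the following holds:
\begin{itemize}
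\item[(a)] $L$ is semiample;
\item[(b)] $H^0(X,mL)=0$ for all $m>0$, and on every curve $C\subset X$ with $L\cdot C>0$ the essential minimum of $h_{\Lb}$ equals its infimum on $X(\Qb)$.
\end{itemize}
\end{thmc}

\begin{proof}
The two cases exclude each other, and we may assume $n\geq2$. By Corollary \ref{curves}, it suffices to prove that $L$ is semiample under either of the following assumptions:
\begin{itemize}
\item[(I)] there is a point $x$ with $h_{\Lb}(x)<e(X)$;
\item[(II)] a positive multiple of $L$ has a nonzero section.
\end{itemize}
The assumptions and the conclusion are unaffected by a birational modification, so we take $X$ smooth.

Write $\langle\alpha,\beta\rangle=\alpha\cdot\beta\cdot A^{n-2}$. Then $\langle L,L\rangle=0$ and $L\not\equiv0$. By the Hodge index theorem,
\begin{equation}\label{hodge}
\langle \alpha,L\rangle=0\ \text{ and }\ \langle\alpha,\alpha\rangle\geq0\quad\Longrightarrow\quad\alpha\equiv\lambda L\ \text{ for some }\lambda\in\RR .
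\end{equation}

\medskip
\noindent\emph{Step 1: an effective divisor $D$ proportional to $L$.}
In case (II), take $D\in|mL|$.

In case (I), blow up $x$ and let $E$ be the exceptional divisor. Choose $b$ with $h_{\Lb}(x)<b<e(X)$. By Theorem \ref{ballay}, for each $t>0$ some $k_t(\Lb+t\Ab-b)$ has a small section $s_t$. Choose a hermitian model $\Lb'\geq\Lb$ of $L$, so close to $\Lb$ that $\sup_E h_{\Lb'}<b$. Lemma \ref{multiplicity}, applied to $\Lb'-b$ and $\Ab$, gives $\epsilon>0$ such that
\begin{equation}\label{st}
\ord_E(s_t)\geq\epsilon k_t\quad\text{for all small }t .
\end{equation}
In particular $L-\epsilon E$ is pseudo-effective.

Let $L-\epsilon E\equiv P+N$ be its divisorial Zariski decomposition \cite{Bo, Na}. Here $N$ is an effective $\RR$-divisor and $P$ is a limit of movable classes, so $\langle P,P\rangle\geq0$. Each of $P$, $N$ and $E$ pairs non-negatively with $L$. Since $\langle L,L\rangle=0$, all three pairings vanish. By (\ref{hodge}), the class $P$ is proportional to $L$, and hence so is $\epsilon E+N$. Again by (\ref{hodge}), so is the connected component of $\epsilon E+N$ which contains $E$.

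Proportionality to $L$ is a rational linear condition on the coefficients. So there is an integral effective divisor $D$, with connected support containing $E$, which is numerically a positive multiple of $L$.

In both cases, we blow up further and pull back, so that $D=\sum m_iD_i$ has simple normal crossings support. In case (I) we replace $E$ by its strict transform, and construct the $s_t$ anew with an ample $\Ab$ on the new $X$. Then (\ref{st}) still holds. After multiplying $D$ by a positive integer, we have
$$\ob(D)=mL+Q_0,\qquad m>0,\quad Q_0\in\Pic^0(X).$$
In case (II), $Q_0=0$. Since $L$ is nef and $\langle L,D_i\rangle=0$, we have $L|_{D_i}\equiv0$ for each $i$.

\medskip
\noindent\emph{Step 2: $L$ and $\ob(D)$ are torsion on each $D_i$.}
The height of $L$ is bounded below. So $L|_{D_i}$ is torsion, by Lemma \ref{albanese} applied to its inverse. In particular $h_{\Lb}$ is bounded on $D_i$. This settles case (II).

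In case (I), put $a_j(t)=\ord_{D_j}(s_t)/k_t$. These numbers are bounded, because $(L+tA)\cdot A^{n-1}$ is bounded. Along a sequence $t\to0$, the divisors $F_t=\sum a_j(t)D_j$ converge to some $F$, and $F\neq0$ by (\ref{st}).

The restriction of $L+tA-F_t$ to each $D_i$ is $\QQ$-effective, so $\langle F,D_i\rangle\leq0$. On the other hand,
$$\sum_i m_i\langle F,D_i\rangle=m\langle F,L\rangle=0 .$$
Hence $\langle F,D_i\rangle=0$ for all $i$. As $D$ is connected, Zariski's lemma gives $F=aD$ with $a>0$.

By Lemma \ref{division}, there is a constant $C$ independent of $t$ such that
$$\sum_ja_j(t)h_{D_j}(y)\leq th_{\Ab}(y)+C$$
for all $y\in D_i(\Qb)$ outside a proper closed subset depending on $t$. Let $\Sigma\subset D_i$ be any dense set of bounded height. Taking $t$ far enough along the sequence, we find $y\in\Sigma$ with $a\,h_D(y)\leq C+1$. This bound does not depend on $\Sigma$. By Lemma \ref{albanese}, the bundle $\ob(D)|_{D_i}$ is torsion.

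\medskip
\noindent\emph{Step 3: $\ob(D)$ is torsion on $D_\red$.}
Replacing $D$ by a multiple, we may assume that $mL$ and $Q_0$ are trivial on every $D_i$. Let $\tau_i$ trivialize $\ob(D)|_{D_i}$. At each place $v$, give $\ob(D)$ the product of the metric of $m\Lb$ and N\'eron's canonical metric on $Q_0$.

We claim that $\|\tau_i\|_v$ is constant on $D_i$. For the factor $Q_0$, this is the functoriality of the canonical metric. For the factor $mL$, it holds because a semipositive metric on the trivial bundle is constant. At an archimedean place this is the maximum principle. At a finite place it is Zariski's lemma, applied to the approximating nef models.

Form the graph whose vertices are the $D_i$ and whose edges are the connected components of the intersections $D_i\cap D_j$. On each edge, $\tau_i/\tau_j$ is a nonzero constant. By the claim, the product of these constants along a cycle has absolute value $1$ at every place. By Kronecker's theorem it is a root of unity. After raising to a power and rescaling, the $\tau_i$ therefore agree on all intersections. They glue, because $D_\red$ has simple normal crossings.

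\medskip
\noindent\emph{Step 4: the fibration.}
At a complex place, the metric of Step 3 is continuous and semipositive. By Proposition \ref{moving}, some $|kD|$ has a nonzero moving part $M$; let $G$ be its fixed part.

By (\ref{hodge}), the class of $M$ is proportional to $L$. Thus $\langle M,M\rangle=0$, and two general members of $|M|$ are disjoint. So $|M|$ is base point free, and its Stein factorization is a fibration $\varphi:X\to T$ over a smooth curve. The divisor $G$ is vertical and $\langle G,G\rangle=0$. By Zariski's lemma it is a rational combination of fibres. Hence $D$ is a positive rational combination of fibres of $\varphi$. This settles case (II).

In case (I), the bundle $Q_0$ is torsion on each $D_i$. So a multiple of $Q_0$ lies in the identity component $B$ of the kernel of $\Pic^0(X)\to\prod_i\Pic^0(D_i)$. This multiple is pulled back under the morphism $X\to\mathrm{Alb}(X)\to B^\vee$. That morphism contracts every $D_i$, and hence a whole fibre of $\varphi$. It therefore contracts all fibres, and factors through $T$.

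It follows that a multiple of $mL=\ob(D)-Q_0$ is the pull-back of a line bundle of positive degree on $T$. So $L$ is semiample.
\end{proof}

\begin{remark}
The hypothesis $\nu=1$ cannot be dropped. Let $\mathcal A\to S$ be a universal family of abelian surfaces with quaternionic multiplication over a compact Shimura curve. Let $\overline\Theta$ be a symmetric, rigidified, relatively ample line bundle with its canonical metrics. The family has potentially good reduction everywhere, so after a finite cover of $S$ the bundle $\overline\Theta$ is a nef hermitian $\QQ$-line bundle.

We have $\Theta^3=0$. A member of $|k\Theta|$ would therefore give a curve of geometric height zero in the geometric generic fibre. That fibre is simple and not isotrivial, so this is impossible by \cite{CGHX}.

Now take $X=\mathcal A\times\PP^1$, and let $\Lb$ be the sum of $\overline\Theta$ and $\ob(1)$ with the Fubini--Study metric. Then $\nu(X)=3$, no positive multiple of $L$ has a nonzero section, and $\inf h_{\Lb}=0$. But every curve $\{x\}\times\PP^1$ has positive essential minimum.
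\end{remark}

\end{document}
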